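\documentclass[11pt, twoside, a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\heading}[1]{\bigskip\bigskip\noindent\textbf{\large #1}\par\nopagebreak\medskip}

\begin{document}

\title{On the classification of calibrated sub-actions \\ for symbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garibaldi and Lopes classified the calibrated sub-actions of a H\"older
potential on a transitive subshift of finite type by means of the Ma\~n\'e
potential. We give a short and self-contained proof of their theorem in the
holonomic setting. It includes the existence of calibrated sub-actions, the
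representation formula and its converse.

The argument rests on one identity, satisfied by the least cost of a path issued
from a cylinder. Integrating the identity produces non-wandering points.
Comparing two consecutive cylinders around such a point shows that the Ma\~n\'e
potential is a uniform limit, with geometric rate, of almost calibrated
sub-actions. No fixed point theorem, compactness in a function space,
recurrence lemma or Peierls barrier is needed.
\end{abstract}

\heading{1. The Holonomic Setting}

Let $\mathbf M$ be an $r\times r$ matrix of zeros and ones with no null row or
column, and let $\sigma:\Sigma\to\Sigma$ be the one-sided subshift of finite
type it defines. Transitivity of $\sigma$ means that $\mathbf M$ is irreducible.
We fix $\lambda\in(0,1)$ and set $d(\x,\z)=\lambda^k$, where $k\ge0$ is the first
index with $x_k\ne z_k$. For $n\ge1$, the cylinder of length $n$ around $\x$ is
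$$ [\x]_n=\{\z\in\Sigma : z_j=x_j \text{ for } 0\le j<n\}. $$

We work in the model introduced by Garibaldi and Lopes \cite{GL}. Let $\Sigma^*$
be the space of allowed pasts $\y=(\ldots,y_1,y_0)$, and let $\hat\Sigma$ be the
two-sided subshift, formed by the pairs $(\y,\x)\in\Sigma^*\times\Sigma$ with
$\mathbf M(y_0,x_0)=1$. For such a pair, write
$$ \pi_1(\y,\x)=\x \qquad\text{and}\qquad \tau_\y(\x)=(y_0,x_0,x_1,\ldots). $$
The set $\Sigma^*_\x=\{\y:(\y,\x)\in\hat\Sigma\}$ is compact, non-empty, and
depends only on $x_0$. A Borel probability $\hat\mu$ on $\hat\Sigma$ is
\emph{holonomic} if
$$ \int g(\tau_\y(\x))\,d\hat\mu=\int g(\x)\,d\hat\mu
\qquad\text{for all } g\in C^0(\Sigma). $$
These probabilities form a non-empty weak* compact set $\mathcal M_0$.

Throughout, $A\in C^\theta(\hat\Sigma)$ is a $\theta$-H\"older potential with
H\"older constant $H$, and
$$ \beta_A=\max_{\hat\mu\in\mathcal M_0}\int A\,d\hat\mu,\qquad B=\beta_A-A,
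\qquad \delta_n=\frac{H\lambda^{n\theta}}{1-\lambda^\theta}. $$
Hence $\int B\,d\hat\mu\ge0$ on $\mathcal M_0$. The probabilities for which
equality holds are called \emph{maximizing}. For any $g:\Sigma\to\mathbb R$, put
$$ \mathcal Lg(\x)=\min_{\y\in\Sigma_\x^*}\,[\,g(\tau_\y(\x))+B(\y,\x)\,]. $$
The minimum exists because the bracket is continuous in $\y$. The operator
$\mathcal L$ preserves order and commutes with the addition of constants, so it
does not increase uniform distances.

\begin{definition}
A function $u\in C^0(\Sigma)$ is a sub-action if $u\le\mathcal Lu$, and a
calibrated sub-action if $u=\mathcal Lu$.
\end{definition}

\begin{definition}
A path is a sequence $(\y^0,\x^0),\ldots,(\y^{k-1},\x^{k-1})$ in $\hat\Sigma$,
with $k\ge1$, together with a point $\x^k$, such that
$\x^{j+1}=\tau_{\y^j}(\x^j)$ for $0\le j<k$. It goes from $\x^k$ to
$\x^0=\sigma^k(\x^k)$, and its cost is $\sum_{j=0}^{k-1}B(\y^j,\x^j)$.
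\end{definition}

\begin{definition}
For a cylinder $C$, let $G_C(\z)\in[-\infty,+\infty]$ be the infimum of the costs
of the paths from a point of $C$ to $\z$. The Ma\~n\'e potential is the
non-decreasing limit
$$ S_A(\x,\z)=\lim_{n\to\infty}G_{[\x]_n}(\z). $$
The non-wandering set $\Omega(A)$ consists of the points $\x$ such that, for
each $\epsilon>0$, some path from a point within $\epsilon$ of $\x$ to $\x$ has
its cost in $(-\epsilon,\epsilon)$.
\end{definition}

Since the balls of $\Sigma$ are cylinders, these are the notions of \cite{GL},
which go back to \cite{CLT}. The main result of \cite{GL} (theorems 10, 12 and 15
there) is a symbolic counterpart of Contreras' description of weak KAM solutions
\cite{Contreras}. It says that every calibrated sub-action satisfies
$$ u(\z)=\inf_{\x\in\Omega(A)}[\,u(\x)+S_A(\x,\z)\,]. $$
Moreover, under transitivity, this formula identifies the calibrated sub-actions
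isometrically with the functions $f$ on $\Omega(A)$ such that
$f(\z)-f(\x)\le S_A(\x,\z)$. We will prove all of this from the definitions.

The difficulty is to show that $\Omega(A)$ is non-empty and that $S_A(\x,\cdot)$
is finite, H\"older and calibrated for $\x\in\Omega(A)$. In \cite{GL}, a first
calibrated sub-action is obtained as a limit of fixed points of contractions,
following Bousch \cite{Bousch}. It is used to locate a non-wandering point, and
each property of $S_A(\x,\cdot)$ then receives its own argument with
approximating paths. The fixed points can be avoided. One may find non-wandering
points by the Atkinson--Ma\~n\'e recurrence lemma (see \cite[lemma 3.1]{CLO}) and
then identify $S_A(\x,\cdot)$ with the Peierls barrier (see
\cite[proposition 15]{GLT}, and also \cite{GG}). The theorem is also presented in
the book \cite[propositions 6.2 and 6.7]{Garibaldi}, and Li and Sun \cite{LS}
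extend it to open expanding maps.

In the proofs known to us, the regularity of $S_A(\x,\cdot)$ comes from making
paths long, by attaching to them almost closed loops at $\x$. Here this step is
replaced by the inequality
$$ 0\le G_{[\x]_{n+1}}-G_{[\x]_n}\le\delta_n \qquad (\x\in\Omega(A)), $$
which we have not found in the literature. In section 2, we show that $G_C$ is a
sub-action whose lack of calibration is controlled by its positive part on $C$.
In section 3, we deduce from this both the existence of non-wandering points and
all the required properties of $S_A$. The classification follows in section 4.

\heading{2. Paths Issued from a Cylinder}

Our only estimate on paths is the usual bounded distortion. Take a path to $\z$
and a point $\z'\in[\z]_m$. The same pasts $\y^0,\ldots,\y^{k-1}$ define a path to
$\z'$, which we call the \emph{transported} path. The $j$-th points of the two
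paths lie in a common cylinder of length $m+j$. Therefore their starting points
lie in a common cylinder of length $m+1$, and their costs differ by at most
$H\sum_{j\ge0}\lambda^{(m+j)\theta}=\delta_m$.

\begin{lemma}\label{basic}
Let $C$ be a cylinder of length $n$.
\begin{enumerate}
\item[(a)] If $m\ge\max\{1,n-1\}$ and $\z'\in[\z]_m$, then
$G_C(\z')\le G_C(\z)+\delta_m$.
\item[(b)] Every sub-action $u$ satisfies $u\le\max_Cu+G_C$ on $\Sigma$.
\item[(c)] If $\sigma$ is transitive, then $G_C$ is a sub-action (in particular,
it is finite and continuous) and
\begin{equation}\label{identity}
G_C=\mathcal L(G_C-e_C),\qquad\text{where } e_C=\mathbf 1_C\cdot\max\{G_C,0\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), transport to $\z'$ the paths from $C$ to $\z$. They still start in $C$,
since $m+1\ge n$. For (b), add the inequalities
$u(\x^j)\le u(\x^{j+1})+B(\y^j,\x^j)$ along a path issued from $C$.

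Assume now transitivity. Every $\z$ is the end of a path issued from $C$, so
$G_C<+\infty$. On the other hand, any path to $\z$ can be prolonged by at most
$r$ steps so as to start at a point $w\z$, where $w$ is a word beginning with
$z_0$. Transport the prolonged path to the periodic point
$www\ldots\in[\z]_1$. The result is a closed path. The uniform probability on its
pairs is holonomic, so its cost is non-negative. Thus
$G_C\ge-\delta_1-r\|B\|_0$, and $G_C$ is continuous by (a).

Finally, split off the pair $(\y^0,\x^0)=(\y,\z)$ from a path going from $C$ to
$\z$. What remains is either an arbitrary path from $C$ to $\tau_\y(\z)$, or
nothing, the latter being allowed exactly when $\tau_\y(\z)\in C$. The infimum of
the remaining cost is then the value at $\tau_\y(\z)$ of the function equal to
$G_C$ outside $C$ and to $\min\{G_C,0\}$ on $C$. This function is $G_C-e_C$, which
proves \eqref{identity}. As $e_C\ge0$, we get $G_C\le\mathcal LG_C$.
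\end{proof}

Identity \eqref{identity} is Bellman's dynamic programming equation, familiar
from max-plus potential theory (see \cite{AGW}). The weaker inequality
$G_C\le\mathcal LG_C$ occurs inside the proof of proposition 8 of \cite{GL}, and
the closing argument is the one in their proposition 3. What matters for us is
to keep the term $e_C$.

Suppose that a sub-action $u$ exists, as is the case under transitivity. Taking
$C=[\x]_n$ in (b) and letting $n\to\infty$, we obtain
\begin{equation}\label{domination}
u(\z)-u(\x)\le S_A(\x,\z)\qquad\text{for all } \x,\z\in\Sigma.
\end{equation}
In particular $S_A(\x,\x)\ge0$, and consequently
\begin{equation}\label{omega}
\x\in\Omega(A)\iff G_{[\x]_n}(\x)\le0\text{ for all } n\iff S_A(\x,\x)=0.
\end{equation}
Indeed, the first condition implies the second by definition, and the second
implies the third. If the third holds, then $|G_{[\x]_n}(\x)|<\epsilon$ for all
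large $n$, and a nearly optimal path has its cost in $(-\epsilon,\epsilon)$.

\heading{3. Non-wandering Points and Ma\~n\'e Potential}

In this section $\sigma$ is transitive. We begin by integrating
\eqref{identity}, in the spirit of the strict subsolutions of weak KAM theory
(see \cite{FS, Zavidovique}).

\begin{proposition}\label{nonempty}
Let $\hat\mu$ be a maximizing probability and $\mu=\hat\mu\circ\pi_1^{-1}$. Then
$\operatorname{supp}(\mu)\subset\Omega(A)$. In particular, $\Omega(A)\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $C$ be a cylinder. Since $C$ is open and closed, $e_C$ is continuous. By
\eqref{identity}, $G_C(\z)\le(G_C-e_C)(\tau_\y(\z))+B(\y,\z)$ on $\hat\Sigma$. As
$\hat\mu$ is holonomic and $\int B\,d\hat\mu=0$, integration gives
$$ \int G_C\,d\mu\le\int G_C\,d\mu-\int e_C\,d\mu. $$
So the non-negative function $e_C$ vanishes on $\operatorname{supp}(\mu)$. For $\x$
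in this support and $C=[\x]_n$, this says that $G_{[\x]_n}(\x)\le0$. Now apply
\eqref{omega}.
\end{proof}

The next proposition is the central step. Put $K=2/(1-\lambda^\theta)$.

\begin{proposition}\label{family}
For each $\x\in\Omega(A)$, the function $S_A(\x,\cdot)$ is a calibrated
sub-action, and its oscillation on any cylinder of length $n$ is at most
$K\delta_n$. Moreover, $S_A$ is bounded on $\Omega(A)\times\Sigma$.
\end{proposition}

\begin{proof}
Write $G_n=G_{[\x]_n}$. By \eqref{omega}, $G_n$ and $G_{n+1}$ are non-positive at
$\x$. By lemma~\ref{basic}(a) with $m=n$, both are then at most $\delta_n$ on
$[\x]_n$. The bound on $G_{n+1}$, used in lemma~\ref{basic}(b) with $u=G_{n+1}$
and $C=[\x]_n$, gives the first of the estimates below. The bound on $G_n$ means
that $e_{[\x]_n}\le\delta_n$, so \eqref{identity} gives the second:
$$ G_n\le G_{n+1}\le G_n+\delta_n,\qquad\qquad
   G_n\le\mathcal LG_n\le G_n+\delta_n. $$
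Summing the first estimate, we find
\begin{equation}\label{rate}
0\le S_A(\x,\cdot)-G_n\le\frac{\delta_n}{1-\lambda^\theta}.
\end{equation}
Thus $G_n\to S_A(\x,\cdot)$ uniformly, and by the second estimate the limit is a
calibrated sub-action. On a cylinder of length $n$, the oscillation of $G_n$ is
at most $\delta_n$, so by \eqref{rate} that of $S_A(\x,\cdot)$ is at most
$K\delta_n$. Boundedness is \eqref{rate} for $n=1$, because $G_1$ is one of $r$
continuous functions.
\end{proof}

Together, these two propositions already show that a $\theta$-H\"older calibrated
sub-action exists, which is theorem 4 of \cite{GL}.

\heading{4. Representation and Classification}

We come to the three statements announced in section 1. The first does not
require transitivity. Its proof follows a calibrated backward orbit, as in
\cite{Contreras, GL}. The continuity of $G_C$ lets a single inequality give both
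of the properties we need from a limit point of that orbit.

\begin{theorem}\label{representation}
If $u$ is a calibrated sub-action, then, for all $\z\in\Sigma$,
$$ u(\z)=\min_{\x\in\Omega(A)}[\,u(\x)+S_A(\x,\z)\,]. $$
\end{theorem}

\begin{proof}
By \eqref{domination}, it suffices to find $\x\in\Omega(A)$ with
$S_A(\x,\z)\le u(\z)-u(\x)$. Starting from $\x^0=\z$, choose $\y^j$ attaining the
minimum in $\mathcal Lu(\x^j)$ and put $\x^{j+1}=\tau_{\y^j}(\x^j)$. For $j>i$, this
gives a path from $\x^j$ to $\x^i$ of cost $u(\x^i)-u(\x^j)$. Let $\x$ be the limit
of a subsequence of $\{\x^j\}$. Letting $j\to\infty$ along it, we obtain
$$ G_{[\x]_n}(\x^i)\le u(\x^i)-u(\x)\qquad\text{for all } n\ge1,\ i\ge0. $$
The case $i=0$ yields $S_A(\x,\z)\le u(\z)-u(\x)$. Letting instead $i\to\infty$
along the subsequence and using lemma~\ref{basic}(a), we get $G_{[\x]_n}(\x)\le0$
for every $n$. So $\x\in\Omega(A)$ by \eqref{omega}.
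\end{proof}

Call $f:\Omega(A)\to\mathbb R$ \emph{dominated} if $f(\z)-f(\x)\le S_A(\x,\z)$ for
all $\x,\z\in\Omega(A)$. The converse of the representation formula reads as
follows.

\begin{theorem}\label{converse}
Suppose $\sigma$ is transitive and $f:\Omega(A)\to\mathbb R$ is bounded below. Then
$$ u_f=\inf_{\x\in\Omega(A)}[\,f(\x)+S_A(\x,\cdot)\,] $$
is a $\theta$-H\"older calibrated sub-action. If $f$ is dominated, then $u_f=f$ on
$\Omega(A)$.
\end{theorem}

\begin{proof}
By propositions~\ref{nonempty} and~\ref{family}, $u_f$ is bounded. As an infimum
of functions whose oscillation on cylinders of length $n$ is at most $K\delta_n$,
it has the same property, so it is $\theta$-H\"older. Exchanging two infima, we
see that
$$ \mathcal Lu_f=\inf_{\x\in\Omega(A)}[\,f(\x)+\mathcal L(S_A(\x,\cdot))\,]=u_f. $$
For $\z\in\Omega(A)$, the choice $\x=\z$ gives $u_f(\z)\le f(\z)$, and domination
is precisely the opposite inequality.
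\end{proof}

\begin{theorem}\label{classification}
Suppose $\sigma$ is transitive. Then $f\mapsto u_f$ is a bijection, isometric for
the uniform norms, from the set of dominated functions $f\in C^0(\Omega(A))$ onto
the set of calibrated sub-actions for $A$.
\end{theorem}

\begin{proof}
A dominated function is bounded, because $S_A$ is bounded on
$\Omega(A)\times\Sigma$. So theorem~\ref{converse} applies, and
$u_f|_{\Omega(A)}=f$. Conversely, if $u$ is a calibrated sub-action, then
$f=u|_{\Omega(A)}$ is continuous, it is dominated by \eqref{domination}, and
$u_f=u$ by theorem~\ref{representation}. Hence $f\mapsto u_f$ and the restriction
to $\Omega(A)$ are mutually inverse. Neither increases uniform distances, so both
are isometries.
\end{proof}

Although we did not need it, the H\"older constant found in \cite{GL} is easily
recovered. Let $u$ be a calibrated sub-action and $\z'\in[\z]_m$. Transporting to
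$\z'$ the first $k$ steps of the orbit built in theorem~\ref{representation}
bounds $u(\z')-u(\z)$ by $\delta_m$ plus the oscillation of $u$ on a cylinder of
length $m+k$. Letting $k\to\infty$, we conclude that
$$ |u(\z)-u(\z')|\le\frac{H}{1-\lambda^\theta}\,d(\z,\z')^\theta
\qquad\text{whenever } d(\z,\z')\le\lambda. $$

Finally, note that our argument relies on the convergence of $\sum\delta_n$. We
make no claim about the wider class of Dini potentials, for which representation
formulas have recently been obtained in \cite{JLS}.

\end{document}
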